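# A short proof of the comparison principle in domains with boundaries of mixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a domain $\Omega\subset\mathbb R^n$ whose boundary may have parts of different dimensions, and a degenerate elliptic operator $L$ adapted to it in the sense of David, Feneuil and Mayboroda. We give a short proof of their comparison principle for local solutions, under their full assumptions. The boundary condition enters only through a Hardy inequality. The theorem then follows from one test function and the choice of one extremal point. We need no Green function, harmonic measure, boundary regularity theory or Carleson estimate, and no iteration takes place at the boundary. The change of poles and the doubling property of the harmonic measure are recovered as corollaries.

**Key words:** comparison principle, boundary Harnack inequality, Hardy inequality, boundaries of mixed dimension, degenerate elliptic operators.

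**AMS classification:** 31B25, 35J25, 35J70.

## 1. Motivation and overview of the result

### 1.1. Motivation

The comparison principle, or boundary Harnack inequality, says that two positive solutions which vanish on the same piece of the boundary do so at the same rate. David, Feneuil and Mayboroda [DFM] proved it in a setting that includes sawtooth domains over sets of high codimension and operators of Caffarelli–Silvestre type. Their data are a doubling measure $m$ on $\Omega$, a doubling measure $\mu$ on $\Gamma=\partial\Omega$, and a growth condition that links the two.

The difficulty is that nothing is given outside $\Omega$. The complement may have empty interior, the Poincaré inequality is assumed only away from $\Gamma$, and boundary values are understood $\mu$-almost everywhere. In [DFM] the comparison principle is the final theorem. It rests on trace, extension and density theorems, boundary Poincaré inequalities, boundary Moser and Hölder estimates, the harmonic measure, the Green function, and a Carleson estimate. Our purpose is to reach it directly from the assumptions.

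### 1.2. Historical comments

For harmonic functions in Lipschitz domains the principle is due to Ancona, Dahlberg and Wu. It was extended to divergence form operators in [CFMS], to NTA domains in [JK], and to uniform domains in [Ai].

Proofs without Green functions were given by Safonov [Sa] and by De Silva and Savin [DS], and were made axiomatic by Hara [Ha1]. The proof in [DS] combines a growth lemma at the boundary, a Carleson estimate, and an induction over scales. In our setting the growth lemma is not available beforehand, and proving it takes a large part of [DFM].

The closest work is Hara's recent energy proof [Ha2]. Like ours, it uses the functions $(u-\lambda v)_+$ and the polynomial bounds given by Harnack chains. It then runs a De Giorgi iteration for the quotient. This requires a Sobolev inequality up to the boundary and a decay estimate for the volume of boundary layers, and it is completed by a boundary Moser estimate with a small exponent. Hara's theorem covers nonlinear equations and needs no thickness of the boundary. It does assume a weight that is admissible on all of $\mathbb R^n$, and boundary values defined by approximation with test functions, neither of which is given here. Our argument dispenses with the iteration and with all three auxiliary estimates.

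Our tools have their own history. Ancona related Hardy's inequality to barriers [An1], and coercivity to boundary Harnack inequalities by way of Green functions [An2]. Hardy inequalities are derived from chains to a thick boundary in [KL], and the summation in our Section 5 is the one behind the trace theorem of [DFM]. Absorbing a weighted Caccioppoli inequality into a coercive term is Agmon's method [Ag]. Penalizing a maximum by a distance is the device of Ekeland [Ek], and weighted maxima appear in Safonov's proof of the interior Harnack inequality. Section 3 is classical; see [FKS, HKM, HK]. What is new, to our knowledge, is the deduction of the comparison principle in Sections 6 and 7.

### 1.3. The result and an outline of its proof

The definitions are in Sections 2 and 3. The following statement contains the comparison principle for locally defined functions, which is the last theorem of [DFM, Section 15].

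**Theorem 1.1.** *Assume (H1)–(H6) and (2.3), and set $K=2^{C_2+5}$. Let $B=B(x_0,r)$ be centered on $\Gamma$, and let $X_0$ be a corkscrew point for $(x_0,r)$. Let $u,v\in W_r(KB\cap\overline\Omega)$ be non-negative solutions in $KB\cap\Omega$, with $\operatorname{Tr}u=0$ $\mu$-a.e. on $KB\cap\Gamma$. Then*
$$u(X)\,v(X_0)\le C\,u(X_0)\,v(X)\qquad\text{for }X\in B\cap\Omega. \tag{1.2}$$
*If also $\operatorname{Tr}v=0$ $\mu$-a.e. on $KB\cap\Gamma$, and $v$ is not identically zero in $B\cap\Omega$, then*
$$C^{-1}\frac{u(X_0)}{v(X_0)}\le\frac{u(X)}{v(X)}\le C\,\frac{u(X_0)}{v(X_0)}\qquad\text{for }X\in B\cap\Omega. \tag{1.3}$$
*The constant $C$ depends only on $n$, $C_1,\dots,C_6$ and $C_A$.*

The set $KB\cap\Omega$ may be disconnected, so non-triviality of $v$ has to be understood in $B\cap\Omega$ for the quotients to be defined. The matrix of $L$ need not be symmetric, and $\Omega$ and $\Gamma$ may be bounded or not. One-sided bounds such as (1.2) also appear in [Ha1]. The case $v\equiv1$ is the Carleson estimate.

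Write $\delta=\operatorname{dist}(\cdot,\Gamma)$, and normalize so that $r=1$ and $u(X_0)=v(X_0)=1$. Harnack chains give the crude bounds $u\lesssim\delta^{-\beta}$ and $v\gtrsim\delta^\beta$ (Section 4), and also Hardy's inequality (Section 5).

Hardy's inequality has the following consequence for $h=(u-\lambda v)_+$ (Section 6). If $\delta(Y)=t^2$, and if in $B(Y,t)$ the function $h$ lives in the layer $\{\delta\le9t^2\}$, then $h(Y)$ is smaller than any power of $t$.

In Section 7 we maximize a penalized version of $u/v$. This produces a point $Y$ and a level $\lambda$ for which $h$ lives in such a layer, and yet $h(Y)\gtrsim t^{1+2\beta}u(X)/v(X)$. The theorem follows.

Section 8 contains the applications to the harmonic measure and is not needed for Theorem 1.1. We use the definitions of [DFM] but none of its results, and we do not reprove its trace, extension or existence theorems.

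## 2. The assumptions

Let $\Omega\subsetneq\mathbb R^n$ be open and non-empty, and let $\Gamma=\partial\Omega$. The measures $m$ on $\Omega$ and $\mu$ on $\Gamma$ are extended by zero to $\mathbb R^n$. We write
$$\langle f\rangle_E=\frac1{m(E)}\int_Ef\,dm,\qquad B_X=B(X,\delta(X)/2).$$
A ball $B$ is *interior* if $2B\subset\Omega$. The balls $B_X$ are interior, and so is every ball contained in an interior ball. The hypotheses of [DFM] are as follows.

**(H1)** For $x\in\Gamma$ and $0<r<\operatorname{diam}\Omega$, there is $X\in B(x,r)$ with $B(X,r/C_1)\subset\Omega$. Such an $X$ is a *corkscrew point* for $(x,r)$.

**(H2)** Set $N=C_2-1$. If $X,Y\in\Omega$ satisfy $\delta(X),\delta(Y)>r$ and $|X-Y|\le7C_1r$, there are points $Z_0=X,\dots,Z_N=Y$ with $|Z_{i+1}-Z_i|<\delta(Z_i)/2$.

**(H3)** For $x\in\Gamma$ and $r>0$, we have $0<\mu(B(x,2r))\le C_3\,\mu(B(x,r))<\infty$.

**(H4)** We have $dm=w\,dX$, with $w\in L^1_{loc}(\Omega)$ positive a.e., and $m(B(X,2r))\le C_4\,m(B(X,r))$ for $X\in\overline\Omega$ and $r>0$.

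**(H5)** With $\epsilon=1/C_5$,
$$\frac{m(B(x,r))}{m(B(x,s))}\le C_5\Big(\frac rs\Big)^{2-\epsilon}\frac{\mu(B(x,r))}{\mu(B(x,s))}\qquad\text{for }x\in\Gamma,\ 0<s<r. \tag{2.1}$$

**(H6)** If $D\Subset\Omega$ is open, $\varphi_i\in C^\infty(\overline D)$, $\varphi_i\to0$ in $L^1(D,m)$ and $\nabla\varphi_i\to V$ in $L^2(D,m)$, then $V=0$. Moreover, for every interior ball $B$ of radius $r$ and every $f\in C^\infty(\overline B)$,
$$\big\langle|f-\langle f\rangle_B|\big\rangle_B\le C_6\,r\,\big\langle|\nabla f|^2\big\rangle_B^{1/2}. \tag{2.2}$$

The operator is $L=-\operatorname{div}A\nabla$, where the real measurable matrix $A$ satisfies
$$A\xi\cdot\xi\ge C_A^{-1}w|\xi|^2,\qquad|A\xi\cdot\zeta|\le C_Aw|\xi||\zeta|\qquad\text{for }\xi,\zeta\in\mathbb R^n. \tag{2.3}$$

Unless stated otherwise, all constants, including those implicit in $\lesssim$ and $\approx$, depend only on $n$, $C_1,\dots,C_6$ and $C_A$. The assumptions are invariant under translations and dilations. By (H4) there is $d\ge1$ such that
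$$m(B(X,r))\lesssim(r/s)^d\,m(B(X,s))\qquad\text{for }X\in\overline\Omega,\ 0<s\le r. \tag{2.4}$$

## 3. Solutions and their interior properties

Let $D\subset\Omega$ be open. A function $f\in L^1_{loc}(D,m)$ belongs to $W_{loc}(D)$ if there is a field $\nabla f\in L^2_{loc}(D,m)$ with the following property. For each open $D'\Subset D$, some $\varphi_i\in C^\infty(\overline{D'})$ satisfy $\varphi_i\to f$ in $L^1(D',m)$ and $\nabla\varphi_i\to\nabla f$ in $L^2(D',m)$. By (H6), $\nabla f$ is unique and (2.2) holds for $f$ on interior balls $B\Subset D$.

The space $W$ of [DFM] consists of the $f\in W_{loc}(\Omega)$ for which a single sequence in $C^\infty(\overline\Omega)$ works, with gradients that converge in $L^2(\Omega,m)$. For $O\subset\mathbb R^n$ open, $u\in W_r(O\cap\overline\Omega)$ means that $\varphi u\in W$ for all $\varphi\in C_0^\infty(O)$.

The trace $\operatorname{Tr}f(x)$ is the limit of $\langle f\rangle_{B_X}$ as $X$ tends to $x$ in an access cone. By construction, this cone contains all the corkscrew points for $(x,2^{-k})$ when $k$ is large. Fix one corkscrew point $X_k(x)$ for each $k\in\mathbb Z$ with $2^{-k}<\operatorname{diam}\Omega$. We say that $f$ *vanishes at $x$* if
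$$\lim_{k\to\infty}\langle|f|\rangle_{B_{X_k(x)}}=0. \tag{3.1}$$
Thus a non-negative $f$ with $\operatorname{Tr}f(x)=0$ vanishes at $x$. This is all that we use about traces.

The rest of this section is standard. We include proofs because the usual references assume a weight defined on all of $\mathbb R^n$.

**Lemma 3.2** (Sobolev–Poincaré inequality)**.** *Set $\chi=1+1/d$. If $f\in W_{loc}(D)$ and $B\Subset D$ is an interior ball of radius $r$, then*
$$\big\langle|f-\langle f\rangle_B|^{2\chi}\big\rangle_B^{1/\chi}\lesssim r^2\big\langle|\nabla f|^2\big\rangle_B.$$

*Proof.* We may assume that $r=1$ and $\langle|\nabla f|^2\rangle_B=1$. For $Z\in B$, the balls $B_j(Z)=Z+2^{-j}(B-Z)$ decrease from $B$ to $\{Z\}$. Set $G_j(Z)=\langle|\nabla f|^2\rangle_{B_j(Z)}$. At Lebesgue points, telescoping and (2.2) give
$$|f(Z)-\langle f\rangle_B|\lesssim\sum_{j\ge0}2^{-j}G_j(Z)^{1/2}.$$
By (2.4), $G_j\lesssim2^{jd}$. If $Y\in B_j(Z)$, then $Z\in B(Y,2^{1-j})$ and $m(B_j(Z))\gtrsim m(B(Y,2^{1-j}))$. Fubini's theorem therefore gives $\langle G_j\rangle_B\lesssim1$. Hence $\langle G_j^\chi\rangle_B\lesssim2^j$, and the $j$-th term of the series has norm $\lesssim2^{-j/2}$ in $L^{2\chi}(B,m/m(B))$. $\square$

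In particular, the approximations $\varphi_i$ converge locally in $L^2(m)$. So $W_{loc}(D)$ is the usual local weighted Sobolev space, and its elementary calculus follows by passing to the limit from smooth functions, as in [HKM, Chapter 1]. We use two facts.

- The space is stable under multiplication by Lipschitz functions, under $f\mapsto f_+$, and under composition with $C^1$ functions of bounded derivative. The usual formulas for the gradient hold.
- A compactly supported element is a limit in $L^2(m)$, together with its gradient, of functions in $C_0^\infty(D)$ supported in a fixed compact set. These can be taken non-negative if the element is.

A function $f\in W_{loc}(D)$ is a *subsolution* if $\int A\nabla f\cdot\nabla\varphi\,dX\le0$ for all non-negative $\varphi\in C_0^\infty(D)$. It is a *solution* if $f$ and $-f$ are subsolutions.

**Lemma 3.3** (Interior estimates)**.** *Let $f$ be a subsolution in $D$, and let $B\Subset D$ be an interior ball.*

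1. *For Lipschitz $\eta$ with compact support in $D$, $\ \int|\nabla(\eta f_+)|^2dm\lesssim\int f_+^2|\nabla\eta|^2dm$.*
2. *We have $\operatorname{ess\,sup}_{\frac12B}f_+^2\lesssim\langle f_+^2\rangle_B$.*
3. *If $f$ is a non-negative solution, then $\operatorname{ess\,sup}_{\frac14B}f\lesssim\operatorname{ess\,inf}_{\frac14B}f$.*

*Solutions have continuous representatives, which we always use.*

*Proof.* For (1), test with $\eta^2f_+$ and use (2.3) and the Cauchy–Schwarz inequality.

For (2), fix $\ell>0$ and set
$$B^j=\tfrac12(1+2^{-j})B,\qquad f_j=\big(f-(1-2^{-j})\ell\big)_+,\qquad I_j=\frac1{\ell^2m(B)}\int_{B^j}f_j^2\,dm.$$
Let $\eta$ be a standard cut-off between $B^{j+1}$ and $B^j$. Lemma 3.2 and (1) give $\langle(\eta f_{j+1})^{2\chi}\rangle_B^{1/\chi}\lesssim4^j\ell^2I_j$. Chebyshev's inequality gives $m(B^j\cap\{f_{j+1}>0\})\le4^{j+1}I_j\,m(B)$. By Hölder's inequality,
$$I_{j+1}\le C\,16^jI_j^{1+\alpha},\qquad\alpha=1-1/\chi.$$
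If $I_0$ is below a small constant, induction yields $I_j\le16^{-j/\alpha}I_0$, and so $f\le\ell$ a.e. in $\frac12B$. This proves (2).

For (3), we may add a small constant to $f$ and assume that $\operatorname{ess\,inf}f>0$. Set $g=\log f$ and $B^*=\frac12B$, and scale so that $B^*$ has radius $1$. Testing with $\psi/f$, where $\psi$ is Lipschitz with compact support, gives
$$\int A\nabla g\cdot\nabla\psi\,dX=\int\psi\,A\nabla g\cdot\nabla g\,dX.$$
Thus $-g$ is a subsolution. The choice $\psi=\eta^2$ gives $\int\eta^2|\nabla g|^2dm\lesssim\int|\nabla\eta|^2dm$, and so by Lemma 3.2
$$\big\langle|g-\langle g\rangle_{B'}|^2\big\rangle_{B'}\lesssim1\qquad\text{for all balls }B'\subset B^*. \tag{3.4}$$
Normalize $f$ so that $\langle g\rangle_{B^*}=0$. Then (2), applied to $-g$, gives $f\gtrsim1$ in $\frac14B$.

For the upper bound, let $\rho=\operatorname{dist}(\cdot,\partial B^*)$, and for $Z\in B^*$ let $B'=B(Z,\rho(Z)/2)$. Join $B'$ to $B^*$ by nested balls whose radii at most double at each step. Then (3.4) gives $\langle g\rangle_{B'}\le a\log(2/\rho(Z))$ for a constant $a>0$.

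The function $f\rho^a$ is bounded on $B^*$ by (2). Choose a Lebesgue point $Z$ where it is at least half its essential supremum. Then $f\le2^{a+1}f(Z)$ a.e. in $B'$. Hence (2), applied to $f-f(Z)/2$, shows that $f>f(Z)/2$ on a subset of $B'$ of measure $\gtrsim m(B')$. By (3.4), $g(Z)\le\langle g\rangle_{B'}+C$. So $f(Z)\rho(Z)^a\lesssim1$, and $f\lesssim1$ in $\frac14B$.

Finally, apply (3) to $\operatorname{ess\,sup}f-f$ and $f-\operatorname{ess\,inf}f$ on small balls. This gives geometric decay of the oscillation of a solution, hence continuity. $\square$

## 4. Harnack chains and their properties

Call $X,Y\in\Omega$ *neighbors* if $|X-Y|\le6C_1\min\{\delta(X),\delta(Y)\}$. Set $\Lambda=2^{C_2}$ and
$$U(X)=\{Z\in\Omega:\ |Z-X|<\Lambda\delta(X),\ \ \delta(Z)>\delta(X)/\Lambda\}.$$

**Lemma 4.1.** *Let $X$ and $Y$ be neighbors, and let $f\in W_{loc}(U(X))$. Then*
$$\big\langle|f-\langle f\rangle_{B_X}|^2\big\rangle_{B_Y}\lesssim\frac{\delta(X)^2}{m(B_X)}\int_{U(X)}|\nabla f|^2dm. \tag{4.2}$$
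*If $f$ is a non-negative solution in $U(X)$, then $f(X)\approx f(Y)$.*

*Proof.* Apply (H2) with $r=\frac67\min\{\delta(X),\delta(Y)\}$, and cut each segment of the chain into eight equal parts. We get points $Z_0=X,\dots,Z_{8N}=Y$ with $|Z_{i+1}-Z_i|<\delta(Z_i)/8$ and
$$2^{-N}\delta(X)<\delta(Z_i)\le2^N\delta(X),\qquad|Z_i-X|\le2^N\delta(X).$$
So $B_{Z_i}\Subset U(X)$ and $m(B_{Z_i})\approx m(B_X)$. Since $B_{Z_i}\cap B_{Z_{i+1}}\supset\frac12B_{Z_i}$, Lemma 3.2 on each ball gives (4.2). Since $Z_{i+1}\in\frac14B_{Z_i}$, Lemma 3.3(3) gives the second statement. $\square$

**Lemma 4.3** (Polynomial bounds)**.** *There is a constant $\beta>0$ with the following property. Let $B$, $X_0$ and $K$ be as in Theorem 1.1, and let $f$ be a non-negative solution in $KB\cap\Omega$. Then*
$$\Big(\frac{\delta(Y)}r\Big)^{\beta}f(X_0)\lesssim f(Y)\lesssim\Big(\frac{\delta(Y)}r\Big)^{-\beta}f(X_0)\qquad\text{for }Y\in\Omega\cap\overline{5B}.$$

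*Proof.* Assume that $B=B(0,1)$, and set $T=\min\{5,\frac12\operatorname{diam}\Omega\}$. Let $P$ be a corkscrew point for $(0,T)$. Given $Y$, let $y\in\Gamma$ be a nearest point. Then $\delta(Y)\le T$ and $|y|\le2T$.

Choose $k\ge0$ with $2^{-k}T\le\delta(Y)<2^{1-k}T$, and let $P_j$ be a corkscrew point for $(y,2^{-j}T)$. Consecutive points in the list
$$Y,\ P_k,\ P_{k-1},\ \dots,\ P_0,\ P$$
are neighbors. All of them lie in $\overline{15B}$, so their regions $U(\cdot)$ lie in $15(1+\Lambda)B\subset KB$. By Lemma 4.1,
$$C^{-k-2}f(P)\le f(Y)\le C^{k+2}f(P).$$
Since $2^k<10/\delta(Y)$, this is the desired estimate with $P$ in place of $X_0$. The case $Y=X_0$ shows that $f(P)\approx f(X_0)$. $\square$

## 5. A Hardy inequality

In the proof of Theorem 1.1, the measure $\mu$ and the condition (H5) are used only through the next lemma.

**Lemma 5.1.** *If $f\in W_{loc}(\Omega)$ vanishes at $\mu$-almost every point of $\Gamma$, then*
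$$\int_\Omega\frac{f^2}{\delta^2}\,dm\lesssim\int_\Omega|\nabla f|^2dm.$$

*Proof.* Set
$$\gamma_a(x)=\{Z\in\Omega:|Z-x|<a\delta(Z)\},\qquad d\nu(Z)=\frac{dm(Z)}{\mu(B(Z,2\delta(Z)))}.$$
Take $a=\Lambda(\Lambda+C_1)$. We claim that, whenever $f$ vanishes at $x$,
$$\int_{\gamma_2(x)}\frac{f^2}{\delta^2}\,d\nu\lesssim\int_{\gamma_a(x)}|\nabla f|^2d\nu. \tag{5.2}$$
The lemma follows by integrating (5.2) against $d\mu(x)$. Indeed, by Fubini's theorem the left side becomes exactly $\int f^2\delta^{-2}dm$. On the right side we use $\mu(B(Z,a\delta(Z)))\lesssim\mu(B(Z,2\delta(Z)))$, which comes from (H3).

To prove (5.2), let $k$ range over the integers with $2^{-k}<\operatorname{diam}\Omega$. Write $X_k=X_k(x)$ and
$$f_k=\langle f\rangle_{B_{X_k}},\qquad e_k=\Big(\int_{U(X_k)}|\nabla f|^2d\nu\Big)^{1/2},\qquad\kappa_k=\frac{4^k\,m(B(x,2^{-k}))}{\mu(B(x,2^{-k}))}.$$
In this notation (2.1) reads $\kappa_k\le C_5\,2^{-\epsilon(j-k)}\kappa_j$ for $j>k$. By (4.2) and the doubling of $m$ and $\mu$,
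$$\big\langle|f-f_k|^2\big\rangle_{B_Y}\lesssim e_k^2/\kappa_k\qquad\text{for every neighbor }Y\text{ of }X_k. \tag{5.3}$$
The point $X_{k+1}$ is such a neighbor, and $f_j\to0$ by (3.1). Therefore
$$\kappa_k^{1/2}|f_k|\le\kappa_k^{1/2}\sum_{j\ge k}|f_{j+1}-f_j|\lesssim\sum_{j\ge k}2^{-\epsilon(j-k)/2}e_j.$$

The layers $S_k=\{Z\in\gamma_2(x):2^{-k}\le\delta(Z)<2^{1-k}\}$ cover $\gamma_2(x)$. Each point of $S_k$ is within $5\cdot2^{-k}$ of $X_k$, so it is a neighbor of $X_k$. Also, $S_k$ is covered by a bounded number of balls $B_Y$ with $Y\in S_k$. Hence (5.3) gives
$$\int_{S_k}\frac{f^2}{\delta^2}\,d\nu\lesssim\kappa_kf_k^2+e_k^2\lesssim\Big(\sum_{j\ge k}2^{-\epsilon(j-k)/2}e_j\Big)^2.$$
By Young's inequality for convolutions, the sum over $k$ is $\lesssim\sum_je_j^2$. The sets $U(X_j)$ lie in $\gamma_a(x)$, and they have bounded overlap because $\delta\approx2^{-j}$ on $U(X_j)$. This proves (5.2). $\square$

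## 6. Decay in thin layers

We first combine the inequalities of Hardy and Caccioppoli.

**Lemma 6.1.** *Let $O\subset\mathbb R^n$ be bounded and open, and set $D=O\cap\Omega$. Let $h$ be the positive part of a solution in $D$, and assume that $h/\delta\in L^2(D,m)$. Then, for every Lipschitz $\eta\ge0$ that vanishes outside $O$,*
$$\int_D\frac{\eta^2h^2}{\delta^2}\,dm\lesssim\int_Dh^2|\nabla\eta|^2dm. \tag{6.2}$$

*Proof.* If $\eta$ has compact support in $D$, apply Lemma 5.1 to $\eta h$, and then Lemma 3.3(1).

In general, use this for the functions $\eta_j=(\eta-1/j)_+\min\{1,(j\delta-1)_+\}$ on $\Omega$. They have compact support in $D$, increase to $\eta$, and satisfy
$$|\nabla\eta_j|\le|\nabla\eta|+2\eta\,\delta^{-1}\mathbf 1_{\{\delta<2/j\}}\quad\text{a.e.}$$
The contribution of the last term tends to $0$, because $h/\delta\in L^2(D,m)$. $\square$

A high power of a cut-off now gains an arbitrary power of $\delta$.

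**Lemma 6.3.** *Let $Y\in\Omega$, $t\ge\delta(Y)/2$ and $D=B(Y,t)\cap\Omega$, and let $h$ be as in Lemma 6.1. For every $p>0$ there is a constant $C_p$ such that*
$$h(Y)\le C_p\Big(\frac t{\delta(Y)}\Big)^{d/2}\sup_D\Big[\Big(\frac\delta t\Big)^ph\Big]. \tag{6.4}$$

*Proof.* Set $\phi(Z)=(t-|Z-Y|)_+$ and take $\eta=\phi^{p+1}$ in (6.2). With $b=C(p+1)^2$, we get
$$J:=\int_Dh^2\frac{\phi^{2p+2}}{\delta^2}\,dm\le b\int_Dh^2\phi^{2p}\,dm.$$
By distinguishing the cases $\phi^2\ge2b\delta^2$ and $\phi^2<2b\delta^2$, we see that
$$b\,\phi^{2p}\le\frac12\,\frac{\phi^{2p+2}}{\delta^2}+b(2b)^p\delta^{2p}.$$
Since $J$ is finite, it follows that
$$J\le C_p\int_Dh^2\delta^{2p}\,dm\le C_p\,m(D)\sup_D(\delta^ph)^2.$$
On $B'=B(Y,\delta(Y)/4)$ we have $\phi\ge t/2$ and $\delta\le3t$, so $t^{2p}\int_{B'}h^2dm\le C_pJ$. Finally, $h(Y)^2\lesssim\langle h^2\rangle_{B'}$ by Lemma 3.3(2), and $m(D)\lesssim(t/\delta(Y))^dm(B')$ by (2.4). This gives (6.4). $\square$

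## 7. Comparison principle

**Proposition 7.1.** *Let $B$, $X_0$ and $K$ be as in Theorem 1.1. Let $u,v$ be non-negative solutions in $KB\cap\Omega$, and assume that $u/\delta\in L^2(5B\cap\Omega,m)$. Then (1.2) holds.*

*Proof.* Assume that $B=B(0,1)$. If $v(X_0)=0$ there is nothing to prove. If $u(X_0)=0$, then $u=0$ in $B\cap\Omega$ by Lemma 4.3. So we may assume that $u(X_0)=v(X_0)=1$, and Lemma 4.3 gives
$$u\lesssim\delta^{-\beta}\quad\text{and}\quad v\gtrsim\delta^\beta\qquad\text{on }G:=\Omega\cap\overline{5B}. \tag{7.2}$$
Fix $X\in B\cap\Omega$ and set $M=u(X)/v(X)$. We must show that $M\lesssim1$, and we may assume that $M>0$.

**Step 1: Choice of a point.** On $G$, define the continuous functions
$$q=\min\Big\{1,\frac u{Mv}\Big\},\qquad\Phi(Z)=4q(Z)+\sqrt{\delta(Z)}-|Z-X|.$$
Since $q\le1=q(X)$, the inequality $\Phi(Z)\ge\Phi(X)$ forces $\delta(Z)\ge\delta(X)$. The set $G\cap\{\delta\ge\delta(X)\}$ is compact, so $\Phi$ attains its maximum over $G$ at some point $Y$.

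Set $t=\sqrt{\delta(Y)}$. From $\Phi(Y)\ge\Phi(X)>4$ we get
$$4\big(1-q(Y)\big)+|Y-X|<t. \tag{7.3}$$
In particular $t^2\le|Y|<1+t$, so $t<2$. Hence $t\ge\delta(Y)/2$, and $D=B(Y,t)\cap\Omega$ is contained in $5B$.

**Step 2: Choice of a level.** Set
$$\theta=q(Y)-t/4,\qquad h=(u-\theta Mv)_+.$$
By (7.3), $0<\theta<1$. So $h\le u$, and $h/\delta\in L^2(D,m)$. Since $u(Y)\ge q(Y)Mv(Y)$, (7.2) gives
$$h(Y)\ge\frac t4\,Mv(Y)\gtrsim M\,t^{1+2\beta}. \tag{7.4}$$
Now let $Z\in D$ be such that $h(Z)>0$. Then $q(Z)>\theta$, and $\Phi(Z)\le\Phi(Y)$ yields
$$\sqrt{\delta(Z)}\le t+4\big(q(Y)-q(Z)\big)+|Z-Y|<3t. \tag{7.5}$$

**Step 3: Conclusion.** Apply Lemma 6.3 with $p=4\beta+1+d/2$. By (7.2) and (7.5), we have $\delta^ph\lesssim t^{2(p-\beta)}$ on $D$. Since $\delta(Y)=t^2$, we obtain
$$h(Y)\lesssim t^{-d/2}\,t^{-p}\,t^{2(p-\beta)}=t^{1+2\beta}.$$
Together with (7.4), this gives $M\lesssim1$. $\square$

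*Proof of Theorem 1.1.* Take $\varphi\in C_0^\infty(KB)$ with $0\le\varphi\le1$ and $\varphi=1$ on $5B$. By the definition of $W_r$, the function $\varphi u$ lies in $W$, so its gradient lies in $L^2(\Omega,m)$. It vanishes at $\mu$-almost every point of $KB\cap\Gamma$ because $0\le\varphi u\le u$. It is zero near every other point of $\Gamma$. Lemma 5.1 therefore gives $u/\delta\in L^2(5B\cap\Omega,m)$, and Proposition 7.1 gives (1.2).

If $v$ is not identically zero in $B\cap\Omega$, it is positive there by Lemma 4.3. If it also has zero trace, we may exchange $u$ and $v$ in (1.2), and (1.3) follows. $\square$

## 8. Change of poles and doubling for the harmonic measure

The harmonic measure of [DFM] is a family of Borel probability measures $\omega^X$ on $\Gamma$ with the following defining property. For $g\in C_0^\infty(\mathbb R^n)$, the function $u_g(X)=\int g\,d\omega^X$ is a solution in $\Omega$, lies in $W$, and has trace $g$. Two of its main properties are obtained in [DFM] from the Green function. They also follow from what we have proved.

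**Corollary 8.1.** *Let $(\omega^X)$ be such a family. Let $B=B(x_0,r)$ be centered on $\Gamma$, let $X\in\Omega\setminus2B$, and let $X_0$ be a corkscrew point for $(x_0,r)$. Then*
$$\omega^X(E)\,\omega^{X_0}(F)\lesssim\omega^{X_0}(E)\,\omega^X(F)\qquad\text{for Borel sets }E,F\subset B\cap\Gamma, \tag{8.2}$$
*and*
$$\omega^X(B\cap\Gamma)\lesssim\omega^X(\tfrac12B\cap\Gamma). \tag{8.3}$$

*Proof.* The existence of $X$ implies that $r<\operatorname{diam}\Omega$, so all the corkscrew points used below exist.

We start with (8.2). By the regularity of finite Borel measures, it suffices to show that $u(X)v(X_0)\lesssim u(X_0)v(X)$ when $u=u_f$ and $v=u_g$, with $f,g\in C_0^\infty(B)$ non-negative. We may assume that $v(X_0)=1$.

The function $u$ is bounded and has finite energy. Apply Lemma 5.1 to $(1-\varphi)u$, where $\varphi\in C_0^\infty(\frac{11}{10}B)$ equals $1$ on $B$. This gives $u/\delta\in L^2(\Omega\setminus\frac{11}{10}B,m)$.

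We claim that $u(Z)\le Cu(X_0)v(Z)$ for $Z\in\Omega\cap(2B\setminus\frac32B)$. If $\delta(Z)\ge r/20$, this follows from Lemma 4.3. Otherwise, apply Proposition 7.1 to the ball of radius $r/20$ centered at a boundary point nearest to $Z$, and then use Lemma 4.3 at its corkscrew point.

Set $h=(u-Cu(X_0)v)_+$ and take $R>2r$. Use (6.2) with the radial, piecewise linear $\eta$ that equals $1$ on $B(x_0,R)\setminus2B$, and vanishes on $\frac32B$ and outside $B(x_0,2R)$. In the inner shell $h=0$, and in the outer shell $|\nabla\eta|\le2/\delta$. Hence
$$\int_{B(x_0,R)\setminus2B}\frac{h^2}{\delta^2}\,dm\lesssim\int_{\Omega\setminus B(x_0,R)}\frac{u^2}{\delta^2}\,dm.$$
The right side tends to $0$ as $R\to\infty$. So $h(X)=0$, which proves (8.2).

For (8.3), by (8.2) it is enough to show that $\omega^{X_0}(\frac12B\cap\Gamma)\gtrsim1$. Take $g\in C_0^\infty(\frac12B)$ with $0\le g\le1$ and $g=1$ on $\frac14B$, and set $u=1-u_g$. Lemma 5.1, applied to a cut-off of $u$, gives $u/\delta\in L^2(\frac15B\cap\Omega,m)$. Then (6.2) gives
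$$\int_{\frac18B}\frac{u^2}{\delta^2}\,dm\lesssim\frac{m(B)}{r^2}. \tag{8.4}$$

Let $0<s<1/100$. Take a maximal $4sr$-separated set $\{x_i\}$ in $\Gamma\cap\frac1{16}B$, and corkscrew points $P_i$ for $(x_i,sr)$. The balls $B_{P_i}$ are disjoint and contained in $\frac18B$, and $\delta\approx sr$ on them. By (2.1) and doubling,
$$\sum_im(B_{P_i})\gtrsim s^{2-\epsilon}\,\frac{m(B)}{\mu(B)}\sum_i\mu(B(x_i,4sr))\gtrsim s^{2-\epsilon}m(B).$$
If $u\ge\frac12$ on all these balls, then (8.4) gives $s^{-\epsilon}\lesssim1$. So, for a fixed small $s$, we have $u_g>\frac12$ at some point of one of them. Lemma 4.3 now gives $\omega^{X_0}(\frac12B\cap\Gamma)\ge u_g(X_0)\gtrsim1$. $\square$
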